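\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Pone}{\mathscr P_1}
\newcommand{\bh}{\mathbf h}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bv}{\mathbf v}
\newcommand{\ep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}
\title[Mean-field Langevin dynamics with heavy-tailed noises]{Metastability and polynomial mixing for mean-field Langevin dynamics with heavy-tailed L\'evy noises}
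\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N$-particle approximation of the Langevin dynamics of McKean-Vlasov type
\[
dX_t=Y_t\,dt,\qquad dY_t=\Big(b(X_t)+\int_{\R^d}\tilde b(X_t,x')\,\mu^X_t(dx')-\gamma Y_t\Big)dt+dL_t
\]
when the interaction is not small, so that several stable equilibria may coexist. The L\'evy measure $\nu$ of $L$ is regularly varying with index $\alpha>1$. In the basin of a stable equilibrium, chaos propagates up to any time $o(T_N)$, where $T_N=1/(N\nu(|z|>N))=N^{\alpha-1+o(1)}$. On the scale $T_N$, one jump of one particle can carry the whole population to another equilibrium. If almost every such jump ends in one of finitely many stable equilibria, the empirical measure converges to a Markov chain whose rates we identify. For stable noises and the Curie-Weiss interaction, the particle system mixes in total variation in a time polynomial in $N$, for every dimension, friction, coupling strength and noise intensity. In dimension one, with large friction and a generic external field, we obtain the exact total variation profile on the scale $N^{\alpha-1}$, and show that the invariant measures converge to a mixture of phases.
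\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the long-time relation between the Langevin dynamics of McKean-Vlasov type on $\R^{2d}$,
\begin{equation}\label{MV}
\left\{\begin{array}{l}
dX_t=Y_t\,dt,\\
dY_t=\Big(b(X_t)+\displaystyle\int_{\R^d}\tilde b(X_t,x')\,\mu^X_t(dx')-\gamma Y_t\Big)dt+dL_t,\quad \mu^X_t=\Law(X_t),
\end{array}\right.
\end{equation}
and its mean-field particle system
\begin{equation}\label{PS}
\left\{\begin{array}{l}
dX^i_t=Y^i_t\,dt,\\
dY^i_t=\Big(b(X^i_t)+\displaystyle\frac1N\sum_{j=1}^N\tilde b(X^i_t,X^j_t)-\gamma Y^i_t\Big)dt+dL^i_t,\quad 1\le i\le N.
\end{array}\right.
\end{equation}
Here $\gamma>0$ is the friction, $b$ and $\tilde b$ are Lipschitz forces, and $L,L^1,L^2,\dots$ are independent copies of a L\'evy process on $\R^d$.

Liu, Wang and Zhang \cite{LWZ} obtained exponential contractivity of \eqref{MV} and propagation of chaos uniformly in time when the friction is large, the interaction is small and, for the second result, the noise has a finite second moment. In that regime the equilibrium is unique. For a strong interaction, \eqref{MV} can have several stable equilibria while \eqref{PS} remains ergodic, so chaos cannot propagate for all times. Three questions arise. How long does \eqref{MV} describe \eqref{PS}? What describes it afterwards? How long does \eqref{PS} take to reach its own equilibrium?

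For Brownian noises the relevant times are exponential in $N$. We show that for heavy-tailed noises they are polynomial, for the following reason. A particle which receives a jump of order $N$ travels to a distance of order $N$. There, its weight $1/N$ in the mean field is compensated by the linear growth of the interaction. Until it returns, all the other particles feel a common force of order one.

\subsection{Main results}

Write $h=(x,y)$, $H_t=(X_t,Y_t)$, and $\bH_t=(H^1_t,\dots,H^N_t)$ for the solution to \eqref{PS}. Its transition kernel is $P^N_t$ and its empirical measure is $\mu^N_t=N^{-1}\sum_i\delta_{H^i_t}$. For a configuration $\bh$, put $\|\bh\|_1=\sum_i|h^i|$. Let $\Pone$ be the set of probability measures on $\R^{2d}$ with $\|\mu\|:=\mu(|\cdot|)<\infty$, endowed with the $L^1$-Wasserstein distance $\W_1$, and let $\B(\mu,r)$ denote its closed balls. The total variation distance is normalized to be at most $1$. Set $F(x,x')=b(x)+\tilde b(x,x')$ and $F(x,\mu)=\int F(x,x')\,\mu(dx'dy')$.

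\smallskip
\noindent\textbf{Assumption (A0)} {\it The L\'evy measure $\nu$ of $L$ is regularly varying with index $\alpha>1$. That is, there is a measure $\nu_\infty$ on $\R^d\setminus\{0\}$, with $\nu_\infty(|z|>s)=s^{-\alpha}$ for $s>0$, such that $\nu(s\Gamma)/\nu(|z|>s)\to\nu_\infty(\Gamma)$ as $s\to\infty$ for every Borel set $\Gamma$ bounded away from $0$ with $\nu_\infty(\partial\Gamma)=0$.}

\smallskip
\noindent\textbf{Assumption (A1)} {\it The function $F$ is globally Lipschitz, and for every $\xi\in\R^d$ the limits
\[
F_1(\xi):=\lim_{s\to\infty}s^{-1}F(s\xi,0),\qquad F_2(\xi):=\lim_{s\to\infty}s^{-1}F(0,s\xi)
\]
exist.}

\smallskip
The process $L$ may have a drift and a Gaussian part. By Picard iteration, \eqref{MV} is well posed in $\Pone$; we write $\Phi_t\mu$ for the law of $H_t$ when $H_0$ has law $\mu$. An equilibrium $\pi$ of $(\Phi_t)$ is called a \emph{stable phase} if $\Phi_t\to\pi$ uniformly on some neighbourhood of $\pi$ as $t\to\infty$.

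For $\zeta\in\R^{2d}$, let $\zeta_t=(\xi_t,\dot\xi_t)$ start from $\zeta$, and consider the \emph{kicked dynamics}
\begin{equation}\label{kick}
\left\{\begin{array}{l}
\ddot\xi_t=F_1(\xi_t)-\gamma\dot\xi_t,\\
dX_t=Y_t\,dt,\qquad dY_t=\big(F(X_t,\Law(H_t))+F_2(\xi_t)-\gamma Y_t\big)dt+dL_t.
\end{array}\right.
\end{equation}
Let $\Phi^\zeta_t\mu$ be the law of $H_t$ when $H_0$ has law $\mu$. For $z\in\R^d$ we abbreviate $\Phi^{(0,z)}_t$ to $\Phi^z_t$.

Fix distinct stable phases $\pi_1,\dots,\pi_n$, and $r>0$ such that $\Phi_t\to\pi_j$ uniformly on $\B(\pi_j,3r)$ for each $j$. Define
\begin{equation}\label{rates}
\begin{gathered}
T_N:=\frac1{N\nu(|z|>N)},\qquad E_{ij}:=\big\{z\in\R^d:\lim_{t\to\infty}\Phi^z_t\pi_i=\pi_j\big\},\\
q_{ij}:=\nu_\infty(E_{ij})\quad(j\ne i),\qquad q_{ii}:=-\nu_\infty(\R^d\setminus E_{ii}).
\end{gathered}
\end{equation}
Then $T_N=N^{\alpha-1+o(1)}$. The sets $E_{ij}$ are open (Proposition \ref{basin}) and $0\in E_{ii}$, so the matrix $Q=(q_{ij})$ is finite. It generates a Markov chain $(I_t)$ on $\{1,\dots,n\}$, which is killed in state $i$ at rate $-\sum_jq_{ij}$.

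\begin{theorem}\label{T1}
Suppose that {\rm\textbf{(A0)}} and {\rm\textbf{(A1)}} hold. Let the initial configurations be deterministic, with all $\mu^N_0$ in a bounded set $\mathcal U\subset\Pone$ on which $\Phi_t\to\pi_i$ uniformly, and let $I_0=i$.
\begin{itemize}
\item[(i)] If $t_N=o(T_N)$, then $\sup_{t\le t_N}\W_1(\mu^N_t,\Phi_t\mu^N_0)\to0$ in probability.
\item[(ii)] If $t^N_l/T_N\to t_l$ with $0<t_1<\dots<t_k<\infty$, then for all $\eta>0$ and $j_1,\dots,j_k$,
\[
\liminf_{N\to\infty}\PP\big(\mu^N_{t^N_l}\in\B(\pi_{j_l},\eta),\ 1\le l\le k\big)\ge\PP\big(I_{t_l}=j_l,\ 1\le l\le k\big).
\]
\item[(iii)] Suppose that $Q$ is conservative, i.e., its rows sum to zero. Then $(\mu^N_{tT_N})_{t>0}$ converges to $(\pi_{I_t})_{t>0}$ in finite-dimensional distributions. Moreover, the first entrance time $\tau_N$ of $\mu^N_t$ into $\bigcup_{j\ne i}\B(\pi_j,r)$ satisfies $\PP(\tau_N>tT_N)\to e^{-|q_{ii}|t}$ for all $t>0$.
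\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Nothing is assumed about the size of the interaction, the friction or the small jumps. Every $\mu$ with $\Phi_t\mu\to\pi_i$ has a neighbourhood $\mathcal U$ as above, so i.i.d.\ initial data with law $\mu$ are covered by conditioning.
\item[(ii)] If $q_{ij}>0$ for some $j\ne i$, the second assertion shows that the first fails for $t_N=cT_N$, for every $c>0$. Thus $T_N$ is the exact lifetime of chaos. Since $\alpha>2$ is allowed, a finite second moment does not restore the Brownian picture. If $\tilde b$ is bounded, then $F_2=0$ and $Q=0$.
\item[(iii)] Conservativeness means that $\nu_\infty$-almost every kick ends in one of the listed phases. It is a property of the limit equation \eqref{kick} alone. In general it is a hypothesis; we prove it in the setting of Theorem \ref{T3}.
\end{itemize}
\end{remark}

The next result concerns the joint law of all the particles. It needs no information about the long-time behaviour of \eqref{MV}.

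\smallskip
\noindent\textbf{Assumption (A2)} {\it $L$ is a rotationally invariant $\alpha$-stable process of any positive intensity, with $\alpha\in(1,2)$, and
\[
b(x)=-\theta x+b_0(x),\qquad\tilde b(x,x')=K(x'-x),
\]
where $\theta,K>0$, $b_0$ is bounded and $C^1$, and $\nabla b_0(x)\to0$ as $|x|\to\infty$.}

\smallskip
Put $\kappa=\theta+K$. Then {\rm\textbf{(A0)}} and {\rm\textbf{(A1)}} hold with $F_1(\xi)=-\kappa\xi$, $F_2(\xi)=K\xi$ and $T_N=N^{\alpha-1}/\nu(|z|>1)$.

\begin{theorem}\label{T2}
Under {\rm\textbf{(A2)}}, the system \eqref{PS} has a unique invariant probability measure $\Pi_N$. There are constants $C,c,\beta>0$ such that, for all $N\ge2$, $t\ge0$ and $\bh\in\R^{2Nd}$,
\[
\|P^N_t(\bh,\cdot)-\Pi_N\|_{\TV}\le C\big(1+N^{-1}\|\bh\|_1\big)\exp\big(-c\,t\,N^{-\beta}\big).
\]
The exponent $\beta$ depends only on $\alpha,\gamma,\theta$ and $K$, and not on $b_0$, $d$ or the noise intensity.
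\end{theorem}

In dimension one we can give a complete description. For $m\in\R$, let $\pi^m$ be the invariant law of \eqref{MV} with the interaction force frozen to $K(m-x)$, and let $M(m)$ be its mean position. The equilibria of \eqref{MV} are the measures $\pi^m$ with $M(m)=m$. Under the friction condition below, $M$ is differentiable (Lemma \ref{response}).

\smallskip
\noindent\textbf{Assumption (A3)} {\it $d=1$, $\gamma^2\ge4(K-\inf b')$, and $M'(m)\ne1$ whenever $M(m)=m$.}

\smallskip
Then $M$ has finitely many fixed points. Let $m_1<\dots<m_n$ be those at which $M'<1$, and put $\pi_j=\pi^{m_j}$.

\begin{theorem}\label{T3}
Suppose that {\rm\textbf{(A2)}} and {\rm\textbf{(A3)}} hold.
\begin{itemize}
\item[(i)] The $\pi_j$ are stable phases, the $E_{ij}$ are intervals, and $Q$ is conservative. The chain $(I_t)$ has a unique invariant law $\omega$, and $\omega_1,\omega_n>0$.
\item[(ii)] The law of the empirical measure under $\Pi_N$ converges weakly to $\sum_j\omega_j\delta_{\pi_j}$.
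\item[(iii)] For initial configurations $\bh^N$ as in Theorem {\rm\ref{T1}} and every $t>0$,
\begin{equation}\label{profile}
\lim_{N\to\infty}\|P^N_{tT_N}(\bh^N,\cdot)-\Pi_N\|_{\TV}=\frac12\sum_{j=1}^n\big|e^{tQ}(i,j)-\omega_j\big|.
\end{equation}
Moreover, for every $R>0$,
\begin{equation}\label{worst}
\lim_{t\to\infty}\limsup_{N\to\infty}\sup_{\|\bh\|_1\le RN}\|P^N_{tT_N}(\bh,\cdot)-\Pi_N\|_{\TV}=0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{R2}
\begin{itemize}
\item[(i)] If $n\ge2$, the mixing time has exact order $N^{\alpha-1}$ and there is no cutoff. If $n=2$, then $E_{12}=(z_+,\infty)$ and $E_{21}=(-\infty,-z_-)$ for two thresholds $z_\pm>0$, and
\[
q_{12}=\tfrac12z_+^{-\alpha},\qquad q_{21}=\tfrac12z_-^{-\alpha},\qquad\omega_1=z_+^\alpha/(z_+^\alpha+z_-^\alpha).
\]
Both phases keep a positive weight, however asymmetric the wells are. With Brownian noise, $\Pi_N$ is a Gibbs measure and concentrates on the global minimizers of the free energy.
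\item[(ii)] The condition on $M'$ holds after replacing $b$ by $b+c$, for almost every $c\in\R$. An example with $n\ge2$ is the tilted double well $b(x)=-\theta x+c_*\tanh x+c$, with $K>\theta$, $\gamma^2\ge4\kappa$, $c_*$ large and almost every small $c$. Both facts are proved at the end of Section \ref{S5}.
\item[(iii)] The exponent $\beta$ in Theorem \ref{T2} is not claimed to be optimal. If two stable phases exist, Theorem \ref{T1}(i) forces $\beta\ge\alpha-1$. Superlinear forces are not treated in this paper.
\end{itemize}
\end{remark}

\subsection{Overview of earlier results and of the approach}

For L\'evy noises, long-time propagation of chaos has been established for weak interactions: in \cite{LMW,HYY} for first order equations, and in \cite{LWZ} for \eqref{PS}, following the Brownian work of Schuh \cite{Sch}. Ergodicity of L\'evy-driven Langevin dynamics in a fixed dimension is studied in \cite{BW1}. Bao and Wang \cite{BW2} showed that McKean-Vlasov equations with jumps can have several stationary laws. To our knowledge, neither transition times nor mixing times of the particle system were known in that regime.

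For Brownian noises, the study of metastability goes back to Dawson and G\"artner \cite{DG}. In overdamped models, Monmarch\'e \cite{Mon} proved propagation of chaos over exponentially long times and an exponential law for exit times, and Chan-ashing and Cormier \cite{CC} proved exponentially long confinement without a gradient structure; see also \cite{Ban}. Theorems \ref{T1} and \ref{T3} show that such confinement fails for heavy tails. In this case they also give the transition rates, the limit of the invariant measures and the mixing profile.

For a fixed dynamical system under a small heavy-tailed perturbation, Markov chain limits driven by single large jumps are due to Imkeller and Pavlyukevich \cite{IP}; see also \cite{DHI,WR}. The splitting into small and large jumps in Section \ref{S3}, and the form of the rates \eqref{rates}, come from that theory. Its theorems do not apply here, since the noise is not small, the dimension grows with $N$, and the jump which causes a transition is invisible in the weak limit of $\mu^N_t$. Our main device is the extended flow $(\mu,\zeta)\mapsto(\Phi^\zeta_t\mu,\zeta_t)$, in which $\zeta$ records a vanishing mass at infinity with a non-vanishing first moment. Stability of \eqref{MV} in $\W_1$ turns out to imply stability of this flow.

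For Theorem \ref{T2} we use one jump of polynomial size. For a time of order $\log N$, it keeps all the particles mostly in the region where the synchronous coupling contracts. The coupling is completed by a gradient estimate uniform in $N$, which combines the subordination method of Zhang \cite{Zh} with approximate controls in the spirit of Hairer and Mattingly \cite{HM1}. The proof of conservativeness in Theorem \ref{T3} adapts ideas from Hirsch's generic convergence theorem \cite{Hir} and from monotone input-output systems \cite{AS}. Order preservation for McKean-Vlasov diffusions was used in \cite{LQYZ}.

Section \ref{S2} contains the finite time estimates and the analysis of \eqref{kick}. The three theorems are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The Appendix contains the gradient estimate and a form of Harris' theorem. Constants $C,c$ may change from line to line and never depend on $N$.

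\section{Finite time estimates and the kicked dynamics}\label{S2}

In Sections \ref{S2} and \ref{S3} we assume {\rm\textbf{(A0)}} and {\rm\textbf{(A1)}}. Fix $1<p<p'<\alpha\wedge2$, so that $\|L\|_T:=\sup_{t\le T}|L_t|$ has a finite moment of order $p'$. The noise is additive, so the equations can be solved path by path. Gr\"onwall's inequality gives
\begin{equation}\label{lipflow}
\W_1(\Phi_t\mu,\Phi_t\mu')\le e^{Ct}\W_1(\mu,\mu'),\qquad\sup_{t\le T}\|\Phi_t\mu\|\le C_T(1+\|\mu\|).
\end{equation}
For two solutions to \eqref{PS} with the same initial configuration and different noise paths, it gives
\begin{equation}\label{lipnoise}
\sup_{t\le T}\|\bH_t-\bH'_t\|_1\le C_T\sum_i\|L^i-L'^i\|_T.
\end{equation}

\subsection{The particle system without large jumps}

Put $D_T=\sup_{t\le T}\W_1(\mu^N_t,\Phi_t\mu^N_0)$. We need a law of large numbers which does not require the initial data to be uniformly integrable.

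\begin{lemma}\label{LLN}
For all $R,T>0$, $\E D_T\to0$ as $N\to\infty$, uniformly over deterministic initial configurations with $\|\mu^N_0\|\le R$.
\end{lemma}

\begin{proof}
Let $\mu_t=\Phi_t\mu^N_0$. As in \cite{Szn}, let $\tilde H^i$ solve the equation with force $F(\cdot,\mu_t)$, initial point $H^i_0$ and noise $L^i$. These processes are independent, and their empirical measure $\tilde\mu_t$ has mean $\mu_t$. Define $\tilde H'^i$ and $\tilde\mu'_t$ in the same way from independent noises $L'^i$. By convexity, $\E\W_1(\tilde\mu_t,\mu_t)\le\E\W_1(\tilde\mu_t,\tilde\mu'_t)$.

Let $\mathrm{pr}$ be the projection onto the centred ball of radius $R'$. Split each $1$-Lipschitz function $\varphi$ with $\varphi(0)=0$ as $\varphi\circ\mathrm{pr}+(\varphi-\varphi\circ\mathrm{pr})$. The first parts form a totally bounded set for the supremum norm. By a finite net and a variance bound, their contribution to $\E\W_1(\tilde\mu_t,\tilde\mu'_t)$ tends to zero, uniformly in $t$ and in the initial configuration. The second parts are $2$-Lipschitz and vanish on the ball. Since $|\tilde H^i_t-\tilde H'^i_t|\le C\|L^i-L'^i\|_T$, they contribute at most
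\[
\frac CN\sum_i\E\Big[\|L^i-L'^i\|_T\,\I_{\{|\tilde H^i_t|\vee|\tilde H'^i_t|>R'\}}\Big]\le C\big(\|\mu_t\|/R'\big)^{1-1/p}
\]
by H\"older's inequality. Letting $N\to\infty$ and then $R'\to\infty$ gives $\sup_{t\le T}\E\W_1(\tilde\mu_t,\mu_t)\to0$. Gr\"onwall's inequality yields $\W_1(\mu^N_t,\tilde\mu_t)\le C\int_0^t\W_1(\tilde\mu_s,\mu_s)\,ds$. Hence $\sup_{t\le T}\E\W_1(\mu^N_t,\mu_t)\to0$.

To move the supremum inside, take a finite grid of mesh $\ep$. If $s$ is a grid point and $t\in[s,s+\ep]$, then
\[
\W_1(\mu^N_t,\mu^N_s)\le C\ep\Big(1+\sup_{u\le T}\|\mu^N_u\|\Big)+\frac1N\sum_i\sup_{u\in[s,s+\ep]}|L^i_u-L^i_s|.
\]
The first term has expectation $O(\ep)$. The second converges in $L^1$ to $\E\|L\|_\ep$, which vanishes with $\ep$. The increments of $\mu_t$ are bounded in the same way, and the lemma follows.
\end{proof}

For $\delta>0$, let $\hat L^i$ be $L^i$ with its jumps of modulus larger than $\delta N$ removed. The solution to \eqref{PS} driven by the $\hat L^i$ is called the \emph{$\delta$-truncated system}, and $\hat D_T$ denotes the corresponding value of $D_T$.

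\begin{lemma}\label{conc}
Let $R,T,\eta>0$. For every sufficiently small $\delta>0$ and all large $N$, we have $\PP(\hat D_T>\eta)\le N^{-\alpha}$ for all deterministic initial configurations with $\|\mu^N_0\|\le R$.
\end{lemma}

\begin{proof}
By \eqref{lipnoise} and Lemma \ref{LLN}, $\E\hat D_T\le\E D_T+C\int_{|z|>\delta N}|z|\,\nu(dz)\to0$.

Put $\Xi_i=\|\hat L^i\|_T+\E\|\hat L^i\|_T$. Separating the jumps of modulus larger than $1$, we see that $\E\Xi_i^{p'}\le C$ and that, for $0\le s\le1$,
\[
\E e^{s\Xi_i}\le C\exp\Big(T\int_{1<|z|\le\delta N}(e^{s|z|}-1)\,\nu(dz)\Big)\le C\exp\big(Cse^{s\delta N}\big).
\]
Reveal the noises one at a time. This writes $\hat D_T-\E\hat D_T$ as a sum of martingale differences $d_i$, with $|d_i|\le C_1\Xi_i/N$ by \eqref{lipnoise}. Take $\lambda=2\eta^{-1}(\alpha+1)\log N$ and $s=\frac{p'}{p'-p}C_1\lambda/N$. If $\delta$ is small enough, then $se^{s\delta N}\to0$. The inequality $e^x\le1+x+|x|^pe^{|x|}$ and H\"older's inequality give
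\[
\E\big[e^{\lambda d_i}\,\big|\,\hat L^1,\dots,\hat L^{i-1}\big]\le1+(C_1\lambda/N)^p\big(\E\Xi_i^{p'}\big)^{p/p'}\big(\E e^{s\Xi_i}\big)^{1-p/p'}\le1+C(\lambda/N)^p.
\]
Since $p>1$, we get $\E e^{\lambda(\hat D_T-\E\hat D_T)}\le2$ for large $N$. Therefore $\PP(\hat D_T-\E\hat D_T>\eta/2)\le2N^{-\alpha-1}$.
\end{proof}

\begin{proposition}\label{trap}
For $\eta\in(0,r]$ there are $\eta'\in(0,\eta)$ and $\delta_0>0$ with the following property. For all $\delta\le\delta_0$, $S>0$ and $j$, the empirical measure of the $\delta$-truncated system stays in $\B(\pi_j,\eta)$ up to time $ST_N$ with probability tending to one, uniformly over $\mu^N_0\in\B(\pi_j,\eta')$.
\end{proposition}

\begin{proof}
By uniform attraction and \eqref{lipflow}, there is $\eta'\le\eta/2$ such that $\Phi_t\B(\pi_j,\eta')\subset\B(\pi_j,\eta/2)$ for all $t$ and $j$. Choose $T$ with $\Phi_T\B(\pi_j,\eta')\subset\B(\pi_j,\eta'/2)$, and apply Lemma \ref{conc} with accuracy $\eta'/2$. Except with probability $N^{-\alpha}$, a system started in $\B(\pi_j,\eta')$ stays in $\B(\pi_j,\eta)$ on $[0,T]$ and is again in $\B(\pi_j,\eta')$ at time $T$. By the Markov property, the total probability of failure is at most $(1+ST_N/T)N^{-\alpha}$, which tends to zero.
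\end{proof}

\subsection{The kicked dynamics}

For $\ep\in(0,1)$, put $[\mu,\zeta]_\ep=(1-\ep)\mu+\ep\delta_{\zeta/\ep}$. Note that
\begin{equation}\label{embed}
\W_1([\mu,\zeta]_\ep,\mu)\le|\zeta|+\ep\|\mu\|.
\end{equation}

\begin{lemma}\label{far}
As $\ep\to0$, $\W_1\big(\Phi_t[\mu,\zeta]_\ep,[\Phi^\zeta_t\mu,\zeta_t]_\ep\big)\to0$, uniformly for bounded $t$, $\|\mu\|$ and $|\zeta|$.
\end{lemma}

\begin{proof}
Let $\rho_t=\Phi_t[\mu,\zeta]_\ep$; its first moment is bounded by \eqref{lipflow}. Let $H$ and $H'$ solve the equation with force $F(\cdot,\rho_t)$, starting from the law $\mu$ and the point $\zeta/\ep$ respectively. Then $\rho_t=(1-\ep)\Law(H_t)+\ep\Law(H'_t)$. Let $\tilde H$ solve \eqref{kick} with the initial value and the noise of $H$. The distance in the statement is at most
\[
\mathcal E(t):=\E|H_t-\tilde H_t|+\E|\ep H'_t-\zeta_t|.
\]
The limits in {\rm\textbf{(A1)}} are locally uniform, because the rescaled functions are equi-Lipschitz. Hence
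\begin{align*}
|F(x,\rho_t)-F(x,\Law(H_t))-F_2(\xi_t)|&\le C\ep(1+|x|)+C\,\E|\ep X'_t-\xi_t|+o(1),\\
|\ep F(X'_t,\rho_t)-F_1(\xi_t)|&\le C|\ep X'_t-\xi_t|+o(1).
\end{align*}
The process $\ep H'$ is driven by $\ep L$. So $\mathcal E(t)\le o(1)+C\int_0^t\mathcal E(s)\,ds$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{basin}
We have $\zeta_t\to0$ as $t\to\infty$, locally uniformly in $\zeta$. The set
\[
\mathcal D_j=\big\{(\mu,\zeta):\lim_{t\to\infty}\Phi^\zeta_t\mu=\pi_j\big\}
\]
is an open neighbourhood of $(\pi_j,0)$. Every compact subset of $\mathcal D_j$ has a neighbourhood on which the convergence is uniform.
\end{proposition}

\begin{proof}
Let $a(t)=\sup\{\W_1(\Phi_t\mu,\pi_j):\mu\in\B(\pi_j,3r)\}$, so that $a(t)\to0$. Take $\mu\in\B(\pi_j,r)$ and $|\zeta|\le r$. By \eqref{embed} and Lemma \ref{far},
\[
\limsup_{\ep\to0}\W_1\big([\Phi^\zeta_t\mu,\zeta_t]_\ep,\pi_j\big)\le a(t).
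\]
Testing with bounded $1$-Lipschitz functions gives $\W_1(\Phi^\zeta_t\mu,\pi_j)\le a(t)$. Testing with $(|\cdot|-R)_+$ and letting $R\to\infty$ gives $|\zeta_t|\le a(t)$. Since $F_1$ is positively homogeneous, the first assertion follows.

The maps $(\mu,\zeta)\mapsto(\Phi^\zeta_t\mu,\zeta_t)$ form a continuous semiflow, and we have shown that $(\pi_j,0)$ attracts one of its open neighbourhoods uniformly. The set $\mathcal D_j$ is the union of the preimages of this neighbourhood. Each preimage is open and uniformly attracted, and finitely many of them cover a given compact subset of $\mathcal D_j$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first describe the effect of one large jump.

\begin{lemma}\label{onejump}
Let $\Gamma\subset\R^d$ be bounded away from $0$, with $\nu(N\Gamma)>0$. Let $\sigma$ be the $k$-th time at which one of the noises has a jump in $N\Gamma$, let $Nz$ be this jump, and put $\zeta=(0,z)$. For all $R,T,\eta>0$, uniformly in $k$ and in the initial law,
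\[
\PP\Big(\|\mu^N_{\sigma-}\|\le R,\ |z|\le R,\ \W_1\big(\mu^N_{\sigma+T},\Phi^z_T\mu^N_{\sigma-}\big)>|\zeta_T|+\eta\Big)\to0.
\]
\end{lemma}

\begin{proof}
The label $\iota$ of the jumping particle is uniformly distributed and independent of $\bH_{\sigma-}$. Hence $\E[|H^\iota_{\sigma-}|\mid\bH_{\sigma-}]=\|\mu^N_{\sigma-}\|$. Testing with Lipschitz functions gives
\[
\W_1\big(\mu^N_\sigma,[\mu^N_{\sigma-},\zeta]_{1/N}\big)\le N^{-1}\big(\|\mu^N_{\sigma-}\|+2|H^\iota_{\sigma-}|\big),
\]
which tends to zero in probability on $\{\|\mu^N_{\sigma-}\|\le R\}$. On the event in the statement, $\|\mu^N_\sigma\|\le2R$. Now apply Lemma \ref{LLN} at the stopping time $\sigma$, followed by \eqref{lipflow}, Lemma \ref{far} and \eqref{embed}.
\end{proof}

Next we construct a Markov chain from the noises. Choose compact sets $\Gamma_{jl}\subset E_{jl}$ with $\nu_\infty(\partial\Gamma_{jl})=0$, such that $\Gamma_{jj}$ is a neighbourhood of $0$. Since the $E_{jl}$ are open, they can be exhausted by such sets, using finite unions of balls.

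Let $I^N_0=i$. When $I^N=j$ and one of the noises jumps by $Nz$, the chain moves to $l$ if $z\in\Gamma_{jl}$, and it is killed if $z$ is in none of these sets. By {\rm\textbf{(A0)}}, the generator of $(I^N_{tT_N})_{t\ge0}$ converges to the matrix $Q^\Gamma$ obtained from \eqref{rates} by replacing $E_{jl}$ with $\Gamma_{jl}$. Also, $Q^\Gamma\to Q$ as $\Gamma_{jl}\uparrow E_{jl}$.

Given $\delta>0$, put $s_0=0$, and let $s_1<s_2<\cdots$ be the times of the jumps of modulus larger than $\delta N$. They form a Poisson process of rate $(\delta^{-\alpha}+o(1))/T_N$.

\begin{proposition}\label{coupling}
For $\eta\in(0,r]$ there are $\delta,T>0$ such that, for every $S>0$, the following holds with probability tending to one. For all $t\le ST_N$ before the killing time of $I^N$:
\begin{itemize}
\item[(a)] $\mu^N_t\in\B(\pi_{I^N_t},\eta)$, unless $t\in[s_k,s_k+T)$ for some $k\ge0$;
\item[(b)] $\mu^N_t\notin\B(\pi_l,r)$ for all $l\ne I^N_t$.
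\end{itemize}
\end{proposition}

\begin{proof}
We choose the constants in the following order. By Proposition \ref{basin}, we may decrease $\eta$ so that $\Phi^z_t\mu\to\pi_l$ uniformly over $\mu\in\B(\pi_j,\eta)$ and $z\in\Gamma_{jl}$. Take $\eta'$ and $\delta$ from Proposition \ref{trap}, with $\{|z|\le\delta\}\subset\Gamma_{jj}$ for all $j$. Then $I^N$ can change only at the times $s_k$. Finally choose $T$ so large that $\Phi_T\,\mathcal U\subset\B(\pi_i,\eta'/2)$ and
\[
\W_1(\Phi^z_T\mu,\pi_l)+|\zeta_T|\le\eta'/2\qquad\text{for }\mu\in\B(\pi_j,\eta),\ z\in\Gamma_{jl},\ \zeta=(0,z).
\]

The number of $s_k$ in $[0,ST_N]$ is tight. It is therefore enough to argue by induction over a fixed number of indices $k$, discarding an event of probability $o(1)$ at each step. In particular, we may assume that $s_{k+1}>s_k+T$.

Lemma \ref{LLN} gives $\mu^N_T\in\B(\pi_i,\eta')$. Suppose that $\mu^N_{s_k+T}\in\B(\pi_j,\eta')$ with $j=I^N_{s_k}$. On $[s_k+T,s_{k+1})$ the system coincides with a $\delta$-truncated one. By Proposition \ref{trap} and the strong Markov property, it stays in $\B(\pi_j,\eta)$ on this interval, up to time $ST_N$. If $s_{k+1}\le ST_N$ and the jump at that time lies in $N\Gamma_{jl}$, Lemma \ref{onejump} gives $\mu^N_{s_{k+1}+T}\in\B(\pi_l,\eta')$. This proves (a), and also (b) outside the intervals $[s_k,s_k+T)$.

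On $[s_k,s_k+T]$, Lemma \ref{LLN} allows us to assume that $\W_1(\mu^N_t,\Phi_{t-s_k}\mu^N_{s_k})\le r$. If $\mu^N_t\in\B(\pi_l,r)$ at some time in this interval, then the $\Phi$-orbit of $\mu^N_{s_k}$ enters $\B(\pi_l,2r)$, and so converges to $\pi_l$. This can happen for only one $l$, and it happens for $l=I^N_{s_k}$ at time $s_k+T$. Hence (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
(i) We have $\PP(s_1\le t_N)\to0$. By Proposition \ref{coupling}, with probability tending to one, $\mu^N_t\in\B(\pi_i,\eta)$ for $T\le t\le t_N$. Choose $T'\ge T$ with $\Phi_t\,\mathcal U\subset\B(\pi_i,\eta)$ for $t\ge T'$, and apply Lemma \ref{LLN} on $[0,T']$. Since $\eta$ is arbitrary, (i) follows.

(ii) The probability that $t^N_l$ lies in some $[s_k,s_k+T)$ tends to zero. By (a), the lower limit in the statement is at least the corresponding probability for the chain generated by $Q^\Gamma$. Now let $\Gamma_{jl}\uparrow E_{jl}$.

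(iii) The lower bounds in (ii) sum to one over $j_1,\dots,j_k$, and the events are disjoint for $\eta\le r$. Hence the bounds are limits, which gives the convergence of the finite-dimensional distributions.

Let $\sigma_N$ be the time at which $I^N$ leaves $i$. By (a) and (b), up to an event of probability $o(1)$, the events $\{\tau_N>tT_N\}$ and $\{\sigma_N>tT_N\}$ coincide unless $I^N$ is killed before $tT_N$. The limiting probability of killing vanishes as $\Gamma_{jl}\uparrow E_{jl}$, because $Q$ is conservative. Since $\PP(\sigma_N>tT_N)\to e^{tQ^\Gamma(i,i)}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Assume {\rm\textbf{(A2)}}. For $a>0$, let $A_a$ be the linear map $(x,y)\mapsto(y,-ax-\gamma y)$, and let $G_a$ solve
\[
\ddot G_a+\gamma\dot G_a+aG_a=0,\qquad G_a(0)=0,\quad\dot G_a(0)=1.
\]
Let $\bA$ be the drift matrix of \eqref{PS} when $b_0=0$. With $\bar h=N^{-1}\sum_ih^i$,
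\begin{equation}\label{linear}
(e^{t\bA}\bh)^i=e^{tA_\kappa}(h^i-\bar h)+e^{tA_\theta}\bar h.
\end{equation}
Hence $\|e^{t\bA}\bh\|_1\le C_0e^{-c_0t}\|\bh\|_1$, where $C_0,c_0>0$ depend only on $\gamma,\theta$ and $K$. Use variation of constants and split the stochastic convolution over unit time intervals. Since $b_0$ is bounded, there is $B\ge1$ such that
\begin{equation}\label{lyap}
\E\|\mu^N_t\|\le C_0e^{-c_0t}\,\E\|\mu^N_0\|+B.
\end{equation}

By \eqref{linear}, a jump $z$ of $L^1$ displaces particle $i$ of the linear system, after a time $t$, by $z\phi_i(t)$, where
\[
\phi_i=G_\kappa\I_{\{i=1\}}+N^{-1}(G_\theta-G_\kappa).
\]

\begin{lemma}\label{sublevel}
There is $c_1=c_1(\gamma,\theta,K)$ with the following property. For each $\ep>0$ there is $\eta>0$ such that, for all $N\ge2$ and all integers $T\ge1$, we have $\min_i|\phi_i|\ge\eta N^{-1}e^{-c_1T}$ on $[0,T]$ outside a set of measure at most $\ep T$.
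\end{lemma}

\begin{proof}
Only $\phi_1$ and $\phi_2$ need to be considered. Both solve
\[
(\partial_t^2+\gamma\partial_t+\theta)(\partial_t^2+\gamma\partial_t+\kappa)\phi=0.
\]
Write $\mathsf j\phi=(\phi,\phi',\phi'',\phi''')$. We have $\phi_1'(0)=1$ and $\phi_2'''(0)=K/N$. Thus $|\mathsf j\phi_i(t)|\ge(1\wedge K)N^{-1}e^{-c_1t}$, where $c_1$ is the norm of the companion matrix.

The solutions with $|\mathsf j\phi(0)|=1$ form a compact family of non-zero analytic functions. So the measure of $\{t\in[0,1]:|\phi(t)|<s\}$ tends to zero with $s$, uniformly over this family. Apply this, after normalization, on each interval $[l,l+1]\subset[0,T]$.
\end{proof}

\begin{proposition}\label{overlap}
Let $T=\lceil2c_0^{-1}\log N+C_2\rceil$ with $C_2$ sufficiently large. If $\|\bh\|_1+\|\bh'\|_1\le8BN$, then
\[
\|P^N_{T+1}(\bh,\cdot)-P^N_{T+1}(\bh',\cdot)\|_{\TV}\le1-c\big(N^2Te^{c_1T}\big)^{-\alpha}.
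\]
\end{proposition}

\begin{proof}
Fix $\ep>0$ with $C_0\ep(1+\|\nabla b_0\|_\infty)\le c_0/2$. Choose $R$ such that $|\nabla b_0(x)|\le\ep$ for $|x|\ge R$, and take $\eta\le1$ from Lemma \ref{sublevel}. Let $\bH$ and $\bH'$ start from $\bh$ and $\bh'$, with the same noises.

For $\Lambda\ge1$, let $\sigma$ be the time of the first jump of $L^1$ of modulus larger than $\Lambda$, and let $z$ be this jump. Let $\tilde L^i$ be the noises with this one jump removed. On $\{\sigma\le1\}$ we have $\E[\sum_i\|\tilde L^i\|_T\mid\sigma,z]\le C_3NT$, where $C_3$ does not depend on $\Lambda$. Therefore the event
\[
\Omega_0=\Big\{\sigma\le1,\ \sum_i\|\tilde L^i\|_T\le2C_3NT\Big\}
\]
has probability at least $c\Lambda^{-\alpha}$. On $\Omega_0$, variation of constants and an integration by parts in the convolution with $\tilde L$ give
\[
|X^i_t-z\phi_i(t-\sigma)|\vee|X'^i_t-z\phi_i(t-\sigma)|\le C_4NT,\qquad\sigma\le t\le T,\ 1\le i\le N,
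\]
with $C_4\ge1$ independent of $\Lambda$. Now take $\Lambda=\eta^{-1}(C_4NT+R)Ne^{c_1T}$. By Lemma \ref{sublevel}, all the segments $[X^i_t,X'^i_t]$ lie in $\{|x|\ge R\}$, except for a set of times $t\le T$ of measure at most $1+\ep T$.

Let $\Theta_t$ be the maximum of $|\nabla b_0|$ over these segments. On $\Omega_0$, we have $C_0\int_0^T\Theta_t\,dt\le C+c_0T/2$. The difference $\Delta_t=\|\bH_t-\bH'_t\|_1$ satisfies
\[
\Delta_t\le C_0e^{-c_0t}\Delta_0+C_0\int_0^te^{-c_0(t-s)}\Theta_s\Delta_s\,ds.
\]
Hence $\Delta_T\le CNe^{-c_0T/2}\le Ce^{-c_0C_2/2}$ on $\Omega_0$, with $C$ independent of $C_2$. For $C_2$ large, Lemma \ref{grad}(i) gives $\|P^N_1(\bH_T,\cdot)-P^N_1(\bH'_T,\cdot)\|_{\TV}\le1/2$ on $\Omega_0$. The distance in the statement is thus at most $1-\PP(\Omega_0)/2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
Take $C_2$ so large that also $C_0e^{-c_0T}\le1/2$. By \eqref{lyap} and Proposition \ref{overlap}, Lemma \ref{harris} applies to $P^N_{T+1}$, with $V(\bh)=N^{-1}\|\bh\|_1$ and $\delta=c(N^2Te^{c_1T})^{-\alpha}$. So $P^N_{T+1}$ has a unique fixed point $\Pi_N$ with finite first moment, and $\Pi_N(V)\le2B$. By uniqueness, $\Pi_N$ is invariant for every $P^N_t$. Moreover,
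\[
\|P^N_t(\bh,\cdot)-\Pi_N\|_{\TV}\le C(1+V(\bh))(1-\delta/6)^{\lfloor t/(T+1)\rfloor},
\]
which also excludes any other invariant probability measure. Finally, $\delta/(T+1)\ge cN^{-\beta}$ with $\beta=2\alpha(1+c_1/c_0)+1$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section we assume {\rm\textbf{(A2)}}, $d=1$ and $\gamma^2\ge4(K-\inf b')$. The condition on $M'$ is used from Subsection \ref{S52} on. Put $a=\gamma/2$ and $G=G_\kappa$, extended by zero to negative times. Since $\inf b'\le-\theta$, we have $a^2\ge\kappa$. Thus $G>0$ on $(0,\infty)$, and $\dot G/G$ is bounded on $[1/2,\infty)$.

\subsection{One particle with a prescribed input}

For a bounded measurable function $u$, called the \emph{input}, consider
\begin{equation}\label{input}
dX_t=Y_t\,dt,\qquad dY_t=\big(b(X_t)-KX_t+Ku(t)-\gamma Y_t\big)dt+dL_t.
\end{equation}
The kicked dynamics with $\zeta=(0,z)$ corresponds to $u(t)=\E X_t+zG(t)$. In that case $m(t)=\E X_t$ solves $\ddot m+\gamma\dot m+\theta m=\E b_0(X_t)+KzG$. So the input is bounded and Lipschitz, uniformly for bounded $z$ and bounded initial first moments.

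Write $(x,y)\preceq(x',y')$ if $x\le x'$ and $y+ax\le y'+ax'$. Take two solutions to \eqref{input} with the same noise, and put $w(t)=e^{at}(X'_t-X_t)$. Then $H_t\preceq H'_t$ means $w(t),\dot w(t)\ge0$, and
\begin{equation}\label{order}
\ddot w=\Theta_tw+Ke^{at}(u'-u),\qquad\Theta_t:=a^2-K+\int_0^1b'\big(X_t+s(X'_t-X_t)\big)ds\ge0.
\end{equation}
Hence ordered initial values and ordered inputs give ordered solutions. The same holds for inputs $u=\E X+\phi$ and $u'=\E X'+\phi'$ with $\phi\le\phi'$. Indeed, \eqref{order} then reads $\ddot w=\Theta_tw+K\E w+Ke^{at}(\phi'-\phi)$, and the Picard iterates of this linear equation are non-negative. We refer to both facts as \emph{comparison}.

\begin{lemma}\label{memory}
For every $U>0$ there are $C,\lambda>0$ such that the following holds. Two solutions to \eqref{input} on $[s,t]$, whose inputs and initial first moments are bounded by $U$, have first moments bounded by $C$, and
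\[
\W_1(\Law(H_t),\Law(H'_t))\le Ce^{-\lambda(t-s)}+Ce^{C(t-s)}\int_s^t|u-u'|.
\]
\end{lemma}

\begin{proof}
The bound \eqref{lyap} holds for \eqref{input}, with $B$ depending on $U$. By Lemma \ref{grad}(ii), the transition kernels over all intervals of a fixed large length satisfy the assumptions of Lemma \ref{harris}, with $V=|\cdot|$ and the same constants. This proves the estimate when $u=u'$. The second term comes from Gr\"onwall's inequality.
\end{proof}

Letting $s\to-\infty$, we see that a bounded input on $\R$ determines a unique solution, in law, with bounded first moments. Denote its mean position by $\M[u](t)$. It depends only on the input before time $t$. The map $\M$ commutes with time shifts and is continuous under bounded pointwise convergence. For a constant input $m$ we obtain $\pi^m$ and $M(m)$. By \eqref{order}, if $u\le u'$ on $(-\infty,t]$, then
\begin{equation}\label{strict}
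\M[u'](t)-\M[u](t)\ge K\int_{-\infty}^t(t-s)e^{-a(t-s)}(u'-u)(s)\,ds.
\end{equation}

Consider also a family of solutions on $[0,\infty)$ with uniformly bounded inputs and initial first moments. If $u(t)\to m$ uniformly over the family, Lemma \ref{memory} shows that the laws converge uniformly to $\pi^m$. Comparison with the inputs $u\vee m$ therefore gives
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\,\sup u(t)\le m\quad\Longrightarrow\quad\limsup_{t\to\infty}\,\sup\E X_t\le M(m),
\end{equation}
where the suprema are over the family. The analogous statement holds for lower limits. Finally, taking expectations in the stationary equation gives
\begin{equation}\label{Mformula}
\kappa(M(m)-m)=\pi^m(b_0)-\theta m.
\end{equation}

For the constant input $m$, let $P_t$ be the semigroup of \eqref{input}, and let $J_t$ be the derivative of $H_t$ with respect to the initial point $h=(x,y)$. Put
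\[
\varrho(t)=\sup_h\E_h|J_t|,\qquad\chi(t)=K\int\E_h[\partial_yX_t]\,\pi^m(dh)\ge0.
\]

\begin{lemma}\label{response}
\begin{itemize}
\item[(i)] $\varrho(t)$ decays exponentially.
\item[(ii)] Suppose that the initial laws tend to $\pi^m$ in $\W_1$, the inputs $u_k$ tend to $m$ uniformly on $[0,T]$, and $\ep_k\to0$. Then replacing $u_k$ by $u_k+\ep_k$ changes $\E X_T$ by $\ep_k\big(\int_0^T\chi+o(1)\big)$.
\item[(iii)] $M$ is differentiable at $m$, and $M'(m)=\int_0^\infty\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the coordinates $(x,y+ax)$ the entries of $J_t$ are non-negative. Hence $\E_h|J_t|\le C|\nabla_h\E_hH_t|$. Also,
\[
\E_hH_t=e^{tA_\kappa}h+\int_0^te^{(t-s)A_\kappa}\big(0,Km+P_sb_0(h)\big)ds.
\]
By Lemma \ref{memory}, $P_sb_0-\pi^m(b_0)\to0$ boundedly and locally uniformly. Applying Lemma \ref{grad}(i) to this function shows that the same is true of $\nabla P_sb_0$. Thus $\varrho$ is bounded, and $\E_h|J_t|\to0$ locally uniformly in $h$.

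Suppose now that $|h|\to\infty$ and $h/|h|\to h_0$. Then $X_t/|h|$ converges to the position component of $e^{tA_\kappa}h_0$, which has only isolated zeros. So $b_0'(X_t)\to0$ for almost every $t$, and $J_T\to e^{TA_\kappa}$ boundedly. The Markov property gives $\E_h|J_{T+t}|\le\varrho(t)\E_h|J_T|$. Combining these facts, $\limsup_t\varrho(t)\le|e^{TA_\kappa}|\sup\varrho$ for every $T$. Hence $\varrho(t)\to0$. Since $\varrho$ is submultiplicative, the decay is exponential.

(ii) Realize both solutions with the noise of a stationary solution $H^*$ with input $m$, and couple the initial values optimally. The difference of the two positions, divided by $\ep_k$, solves $\ddot v+\gamma\dot v=c_k(t)v+K$ with zero initial data. Here $c_k(t)\to b'(X^*_t)-K$ boundedly and in probability. By variation of constants and stationarity, $\E v(T)\to\int_0^T\chi$.

(iii) Invariance gives $\W_1(\pi^{m'},\pi^m)\le C_T|m'-m|+\varrho(T)\W_1(\pi^{m'},\pi^m)$. By (i), it follows that $\W_1(\pi^{m'},\pi^m)\le C|m'-m|$. Apply (ii) with the initial law $\pi^{m'}$ and the inputs $m$ and $m'$. For every $T$, as $m'\to m$,
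\[
M(m')-M(m)=(m'-m)\Big(\int_0^T\chi+o(1)\Big)+(\pi^{m'}-\pi^m)(P_Tx).
\]
The last term is at most $C\varrho(T)|m'-m|$ in modulus. Let $m'\to m$ and then $T\to\infty$.
\end{proof}

\subsection{Long-time behaviour of the kicked dynamics}\label{S52}

From now on {\rm\textbf{(A3)}} holds. The fixed points of $M$ are isolated, and they form a bounded set by \eqref{Mformula}. So there are finitely many. By \eqref{Mformula} again, the smallest is $m_1$ and the largest is $m_n$. Choose $m_j^-<m_j<m_j^+$ such that $M(m)>m$ on $[m_j^-,m_j)$ and $M(m)<m$ on $(m_j,m_j^+]$.

\begin{lemma}\label{phases}
Each $\pi_j$ is a stable phase. For every $R$ there is $z_0>0$ such that $\Phi^z_t\mu\to\pi_n$ and $\Phi^{-z}_t\mu\to\pi_1$, uniformly for $\|\mu\|\le R$ and $z$ in compact subsets of $[z_0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{memory}, there is $T$ such that the solutions with constant inputs $m_j^\pm$ and initial laws in $\B(\pi_j,1)$ have mean position in $(m_j^-,m_j^+)$ for $t\ge T$. If $\mu$ is close enough to $\pi_j$, the mean position of $\Phi_t\mu$ lies in this interval for $t\le T$. By comparison with those solutions, it cannot reach an endpoint later. The upper limit $\bar m\le m_j^+$ of these means, taken uniformly in $\mu$, satisfies $\bar m\le M(\bar m)$ by \eqref{limsup}. Hence $\bar m\le m_j$. In the same way the lower limit is at least $m_j$. So the inputs converge uniformly to $m_j$, and the laws to $\pi_j$.

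For the second assertion, comparison with $z=0$ gives $\E X_t\ge-U$ for all $z\ge0$ and $\|\mu\|\le R$, where $U=U(R)$. Let $\underline u=-U$ on $[0,1)$ and $\underline u=m_n^-$ on $[1,\infty)$. There is $T>1$ such that the solutions with input $\underline u$ and $\|\mu\|\le R$ have mean position larger than $m_n^-$ for $t\ge T$. Choose $z_0>0$ with $z_0G\ge U+m_n^-$ on $[1,T]$.

For $z\ge z_0$, the input of the kicked dynamics dominates $\underline u$ on $[0,T]$. By comparison, $\E X_T>m_n^-$, and $\E X_t$ cannot reach $m_n^-$ later. By \eqref{limsup} and its analogue, the uniform lower limit of the inputs is at least $m_n$, and the uniform upper limit is at most $m_n$. Negative kicks are treated in the same way.
\end{proof}

\begin{proposition}\label{generic}
For each $i$, the set $\R\setminus\bigcup_jE_{ij}$ is finite.
\end{proposition}

\begin{proof}
Call the points of this set \emph{exceptional}. Let $u_z$ be the input of the kicked dynamics started from $\pi_i$, extended by $m_i$ to negative times. Then $u_z=\M[u_z]+zG$. For $z<z'$, comparison gives $u_{z'}-u_z\ge(z'-z)G$.

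Let $\Omega$ be the set of locally uniform limits of $(u_z,u_{z'})(t_k+\cdot)$ along sequences $t_k\to\infty$. It is non-empty, compact and invariant under time shifts. Every $(v,v')\in\Omega$ is a pair of bounded Lipschitz functions with $v\le v'$, $v=\M[v]$ and $v'=\M[v']$.

\smallskip
\noindent\textbf{Step 1.} {\it There is $s_0>0$ such that $v(t+s)\le v'(t)$ for all $(v,v')\in\Omega$, $t\in\R$ and $|s|\le s_0$.}

For $|s|\le1/2$, let $H^s$ and $H'$ have the inputs $\E X^s+zG(\cdot+s)$ and $\E X'+z'G$. Start both at time $-1$ from the same random variable with law $\pi_i$, and use the same noise. Their inputs are then $u_z(\cdot+s)$ and $u_{z'}$.

For $s=0$, \eqref{order} bounds $w(1)$ and $\dot w(1)$ from below by a positive deterministic constant. By Gr\"onwall's inequality, $|H^s_1-H^0_1|\le C|s|$ almost surely. So $H^s_1\preceq H'_1$ for small $s$. Since $\dot G/G$ is bounded on $[1/2,\infty)$, for small $s$ we also have $zG(t+s)\le z'G(t)$ for all $t\ge1$. Comparison gives $u_z(t+s)\le u_{z'}(t)$ for $t\ge1$, which proves the claim.

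\smallskip
\noindent\textbf{Step 2.} {\it If $z$ is exceptional, then $\liminf_{t\to\infty}(u_{z'}-u_z)(t)>0$.}

Suppose not. Let $\ep_k>0$ be the minimum of $u_{z'}-u_z$ on $[1,k]$, attained at $t_k$. Then $\ep_k\to0$ and $t_k\to\infty$. Along a subsequence we obtain $(v,v')\in\Omega$ with $v(0)=v'(0)$. By \eqref{strict}, $v=v'$ on $(-\infty,0]$. Step 1 now gives $v(t+s)\le v(t)$ for $t\le0$ and $|s|\le s_0$. So $v$ equals a constant $m$ on $(-\infty,0]$, and $M(m)=m$. By Lemma \ref{memory}, $\Phi^z_{t_k-T}\pi_i\to\pi^m$ for every $T\ge0$.

By the choice of $t_k$ and Lemma \ref{response}(ii),
\begin{align*}
\ep_k&\ge\M[u_{z'}](t_k)-\M[u_z](t_k)\\
&\ge\M\big[u_z+\ep_k\I_{[t_k-T,t_k]}\big](t_k)-\M[u_z](t_k)=\ep_k\Big(\int_0^T\chi+o(1)\Big).
\end{align*}
Hence $M'(m)\le1$, and $m=m_j$ for some $j$ by {\rm\textbf{(A3)}}. Then $(\Phi^z_{t_k}\pi_i,\zeta_{t_k})\to(\pi_j,0)$. Proposition \ref{basin} gives $z\in E_{ij}$, a contradiction.

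\smallskip
\noindent\textbf{Step 3.} {\it If $z$ is exceptional and $(v,v')\in\Omega$, then $\sup v\le\inf v'$, and $M$ has a fixed point between these two numbers.}

The function $\psi(s)=\min_{(v,v')\in\Omega}(v'(0)-v(s))$ is continuous, and $\psi(0)>0$ by Step 2. Suppose that $\psi(s)=0$. By shift invariance, some pair in $\Omega$ satisfies $v'\ge v(\cdot+s)$ on $\R$, with equality at $0$. By \eqref{strict}, equality holds on $(-\infty,0]$. Thus $v(t+s)=v'(t)\ge v(t)+\psi(0)$ for all $t\le0$. Iterating this inequality contradicts the boundedness of $v$.

So $\psi>0$ on $\R$, and therefore $\sup v\le\inf v'$. Monotonicity of $\M$ gives $\sup v\le M(\sup v)$ and $\inf v'\ge M(\inf v')$. The intermediate value theorem provides the fixed point.

\smallskip
Finally, let $z_1<\dots<z_{2k}$ be exceptional, and let $(v_1,\dots,v_{2k})$ be a joint limit of their inputs along one sequence of times. By Step 2, $v_1(0)<\dots<v_{2k}(0)$. By Step 3, each of the $k$ disjoint intervals $[v_{2l-1}(0),v_{2l}(0)]$ contains a fixed point of $M$. Hence $k$ is bounded.
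\end{proof}

\subsection{Coupling inside a phase}

\begin{proposition}\label{merge}
For each $j$, we have $\|P^N_{(\log N)^2}(\bh,\cdot)-P^N_{(\log N)^2}(\bh',\cdot)\|_{\TV}\to0$, uniformly over configurations $\bh,\bh'$ whose empirical measures lie in $\B(\pi_j,r)$.
\end{proposition}

\begin{proof}
We use $\varrho$ and $\chi$ for $m=m_j$. Let $\tilde H^i$ be the independent solutions to \eqref{input} with input $m_j$, initial points $H^i_0$ and noises $L^i$. If $\mu^N_0\to\pi_j$, then Lemma \ref{LLN} and Gr\"onwall's inequality give, for every $T$,
\begin{equation}\label{decouple}
\E\max_i\sup_{t\le T}|H^i_t-\tilde H^i_t|\le C_T\,\E\sup_{t\le T}\W_1(\mu^N_t,\pi_j)\to0.
\end{equation}

\noindent\textbf{Step 1.} {\it There are $T,\eta>0$ such that, for large $N$ and $\mu^N_0\in\B(\pi_j,2\eta)$, the derivative of the particle flow in any direction $\bv$ satisfies $\E\|\nabla_\bv\bH_T\|_1\le\frac12\|\bv\|_1$.}

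By linearity, we may take $\bv$ of norm one and supported on one particle. It suffices to find $T$ such that $\limsup_N\E\|\nabla_\bv\bH_T\|_1<1/2$ along every sequence with $N\to\infty$ and $\mu^N_0\to\pi_j$.

Let $J^i_{s,t}$ be the propagator of $\ddot v+\gamma\dot v=(b'(X^i_t)-K)v$, and put $\Sigma_t=\sum_i\nabla_\bv X^i_t$. Both are bounded deterministically on bounded time intervals, uniformly in $N$, and
\begin{equation}\label{variation}
\nabla_\bv H^i_t=J^i_{0,t}v^i+\frac KN\int_0^tJ^i_{s,t}(0,\Sigma_s)\,ds.
\end{equation}
Since $b'$ is uniformly continuous, \eqref{decouple} shows that the $J^i$ are close in probability, uniformly in $i$, to the independent propagators along the $\tilde H^i$. Therefore $\limsup_N\max_i\E|J^i_{0,t}|\le\varrho(t)$. By a variance bound, in probability,
\[
\frac KN\sum_i(J^i_{s,t})_{12}\to\chi(t-s),\qquad\frac1N\sum_i|J^i_{s,t}|\le\varrho(t-s)+o(1).
\]
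Sum the position components of \eqref{variation}. The function $f(t)=\limsup_N\E|\Sigma_t|$ then satisfies $f\le\varrho+\chi*f$. Hence $f\le\bar f:=\sum_{l\ge0}\chi^{*l}*\varrho$. The function $\bar f$ does not depend on the sequence, and it is integrable because $\int_0^\infty\chi=M'(m_j)<1$. Using \eqref{variation} again,
\[
\limsup_N\E\|\nabla_\bv\bH_T\|_1\le\varrho(T)+K(\varrho*\bar f)(T).
\]
The right-hand side tends to zero as $T\to\infty$, which proves Step 1.

\smallskip
\noindent\textbf{Step 2.} By Theorem \ref{T1}(i), both empirical measures at time $\log N$ converge to $\pi_j$ in probability. So we may assume that the initial empirical measures converge to $\pi_j$, provided that we use only a further time $O(\log N)$.

Drive the two systems with the same noises, and put $\Delta_t=\|\bH_t-\bH'_t\|_1$. For fixed $s$, \eqref{decouple} gives $\limsup_NN^{-1}\E\Delta_s\le2\|\pi_j\|\varrho(s)$. Let $\tau$ be the first integer $l\ge0$ such that $\mu^N_{s+lT}\notin\B(\pi_j,\eta)$ or $\Delta_{s+lT}>\eta N$. For $l<\tau$, Step 1 applies along the whole segment between the two configurations. Thus $2^{l\wedge\tau}\Delta_{s+(l\wedge\tau)T}$ is a supermartingale. With $l_N=\lceil2\log_2N\rceil$, this and Theorem \ref{T1}(i) give
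\[
\PP(\tau\le l_N)\le\frac{\E\Delta_s}{\eta N}+o(1),\qquad\E\big[\Delta_{s+l_NT};\,\tau>l_N\big]\le N^{-2}\E\Delta_s\to0.
\]
By Lemma \ref{grad}(i), the total variation distance at time $s+l_NT+1$, and hence at any later time, is at most $2\|\pi_j\|\varrho(s)/\eta+o(1)$. Since $s$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem $\ref{T3}$]
(i) Stability is Lemma \ref{phases}. If $z<z'$ both lie in $E_{ij}$, then by comparison the input of any intermediate kick converges to $m_j$. So $E_{ij}$ is an interval. Since $\nu_\infty(dz)=\frac\alpha2|z|^{-1-\alpha}dz$, Proposition \ref{generic} shows that $Q$ is conservative. By Lemma \ref{phases}, $q_{in}>0$ for $i\ne n$ and $q_{i1}>0$ for $i\ne1$. Hence the chain has a single recurrent class, which contains $1$ and $n$, and $e^{tQ}(i,j)\to\omega_j$.

(ii) We prove a more general statement. For all $R,\ep>0$ there is $S>0$ such that, for all $\eta>0$, all $j$ and any initial laws with $\E\|\mu^N_0\|\le R$,
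\begin{equation}\label{return}
\liminf_{N\to\infty}\PP\big(\mu^N_{ST_N}\in\B(\pi_j,\eta)\big)\ge\omega_j-\ep.
\end{equation}
By \eqref{lyap}, $\E\|\mu^N_t\|\le R':=C_0R+B$ for all $t$. Fix $A>2$. Take $z_0$ from Lemma \ref{phases} for the radius $A^2R'$, and put $\Gamma=[z_0,z_0+1]$. Jumps in $N\Gamma$ occur at the total rate $\lambda_N=\nu_\infty(\Gamma)/T_N$. Let $\sigma$ be the time of the first one. Then $\PP(\sigma>A/\lambda_N)=e^{-A}$, and the compensation formula gives
\[
\PP\big(\sigma\le A/\lambda_N,\ \|\mu^N_{\sigma-}\|>A^2R'\big)\le\lambda_N\int_0^{A/\lambda_N}\PP\big(\|\mu^N_t\|>A^2R'\big)dt\le1/A.
\]
By Lemmas \ref{onejump} and \ref{phases}, there is $T$ such that $\sigma\le A/\lambda_N$ and $\mu^N_{\sigma+T}\in\B(\pi_n,r)$ with probability at least $1-2/A-o(1)$.

Theorem \ref{T1}(ii) holds along arbitrary sequences of times and initial configurations. It is therefore uniform over $\mu^N_0\in\B(\pi_n,r)$ and over rescaled times in compact subsets of $(0,\infty)$. By the strong Markov property, for large $S$ the left-hand side of \eqref{return} is at least
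\[
(1-2/A)\inf\big\{e^{tQ}(n,j):t\ge S-1-A/\nu_\infty(\Gamma)\big\}.
\]
Choosing first $A$ and then $S$ large proves \eqref{return}.

Apply this to the initial laws $\Pi_N$, for which $\E\|\mu^N_0\|\le2B$. By stationarity, the probability that the empirical measure lies in $\B(\pi_j,\eta)$ has lower limit at least $\omega_j$. Since the $\omega_j$ sum to one, (ii) follows.

(iii) For the lower bound in \eqref{profile}, test with the events that the empirical measure lies in a union of the balls $\B(\pi_j,r)$, and use (ii) and Theorem \ref{T1}(iii).

For the upper bound, let $0<t'<t$. Couple $P^N_{t'T_N}(\bh^N,\cdot)$ and $\Pi_N$ so that the two empirical measures lie in the same ball $\B(\pi_j,r)$ with probability $\sum_j(e^{t'Q}(i,j)\wedge\omega_j)-o(1)$. Since $(t-t')T_N\ge(\log N)^2$ for large $N$, Proposition \ref{merge} applies on this event. Letting $t'\uparrow t$ proves \eqref{profile}.

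The same coupling at time $ST_N$, based on \eqref{return}, bounds the upper limit in \eqref{worst} by $n\ep$ for $t>S$. This proves \eqref{worst}.
\end{proof}

\begin{proof}[Proof of the claims in Remark $\ref{R2}${\rm(ii)}]
Replacing $b$ by $b+c$ replaces $M$ by $M(\cdot+c/K)$. So the condition on $M'$ fails only if $-c/K$ is a critical value of $m\mapsto M(m)-m$. The critical values of a differentiable function on $\R$ form a null set.

In the example, first take $c=0$. Since $G\ge0$ and $\int G=1/\kappa$, the stationary position with input $m$ satisfies $X\ge(Km-c_*)/\kappa+\Xi$, where $\Xi$ has the law of $\int_0^\infty G(s)\,dL_s$. Take $m=\lambda c_*$ with $1/K<\lambda<1/\theta$. As $c_*\to\infty$, we get $\pi^m(\tanh)\to1>\theta\lambda$. By \eqref{Mformula} and symmetry, $M(m)>m$ and $M(-m)<-m$ for large $c_*$. These inequalities persist for small $c$. Hence, for almost every such $c$, there is a fixed point with $M'<1$ in each of $(-\infty,-m)$ and $(m,\infty)$.
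\end{proof}

\section{Appendix}

\subsection{A gradient estimate uniform in the number of particles}

Let $\mathbf L=(L^1,\dots,L^N)$, with the $L^i$ as in {\rm\textbf{(A2)}}. Let $P_{s,t}$ be the transition kernels on $\R^{2Nd}$ of
\[
d\mathbf X_t=\mathbf Y_t\,dt,\qquad d\mathbf Y_t=\big(\mathbf F(\mathbf X_t)+\mathbf u(t)-\gamma\mathbf Y_t\big)dt+d\mathbf L_t,
\]
where $\mathbf u$ is bounded and measurable, and $\mathbf F$ is $C^1$ with Euclidean Lipschitz constant $L_F$. This covers \eqref{input}. It also covers \eqref{PS} under {\rm\textbf{(A2)}}, with $L_F$ independent of $N$. The constants below depend on the equation only through $L_F$, $\gamma$ and the law of $L$.

\begin{lemma}\label{grad}
\begin{itemize}
\item[(i)] For $\varphi\in C^1_b$, $|\nabla P_{s,s+1}\varphi|\le C(P_{s,s+1}\varphi^2)^{1/2}$. In particular,
\[
\|P_{s,s+1}(\bh,\cdot)-P_{s,s+1}(\bh',\cdot)\|_{\TV}\le C|\bh-\bh'|\le C\|\bh-\bh'\|_1.
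\]
\item[(ii)] For each $R$ there are $T,\delta>0$ such that $\|P_{s,t}(\bh,\cdot)-P_{s,t}(\bh',\cdot)\|_{\TV}\le1-\delta$ whenever $|\bh-\bh'|\le R$ and $t\ge s+T$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $s=0$. Write $L^i_t=W^i(S^i_t)$, with independent Brownian motions $W^i$ and $\alpha/2$-stable subordinators $S^i$. For $\tau\le1$ and $\bv=(\bv_x,\bv_y)$, put $|\bv|_\tau=|\bv_x|/\tau+|\bv_y|$. On $[0,\tau]$ define
\[
\ell^i_t=c^i_1\frac{S^i_{t\wedge\tau/3}}{S^i_{\tau/3}}+c^i_2\frac{S^i_{t\vee2\tau/3}-S^i_{2\tau/3}}{S^i_\tau-S^i_{2\tau/3}}.
\]
The time averages of the two fractions lie in $[2/3,1]$ and $[0,1/3]$ respectively. Hence we can choose $c^i_1,c^i_2\in\R^d$, depending on $S^i$ and bounded by $C|v^i|_\tau$, such that
\[
\bv_y+\ell_\tau=0,\qquad\bv_x+\int_0^\tau(\bv_y+\ell_t)\,dt=0.
\]
Let $\bH^\ep$ start from $\bh+\ep\bv$ and be driven by $\mathbf L+\ep\ell$. By Gr\"onwall's inequality, $|\bH^\ep_t-\bH^0_t|\le C\ep|\bv|_\tau$ on $[0,\tau]$. By the choice of $\ell$, only the force and the friction contribute to the difference at time $\tau$. So
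\begin{equation}\label{control}
|\bH^\ep_\tau-\bH^0_\tau|_\tau\le C_5\,\tau\ep|\bv|_\tau.
\end{equation}
Given the subordinators, $\ell$ is a Cameron-Martin shift of the $W^i$. The density of the law of $\mathbf L+\ep\ell$ is $\exp(\ep\mathcal N-\ep^2\varsigma^2/2)$, where $\mathcal N$ is conditionally centred Gaussian with variance
\[
\varsigma^2=\sum_i\Big(\frac{|c^i_1|^2}{S^i_{\tau/3}}+\frac{|c^i_2|^2}{S^i_\tau-S^i_{2\tau/3}}\Big).
\]
Stable subordinators have finite negative moments, so scaling gives $\E\varsigma^2\le C\tau^{-2/\alpha}|\bv|_\tau^2$.

(i) Differentiating $\E\varphi(\bH^\ep_\tau)$ at $\ep=0$ gives
\begin{equation}\label{ibp}
\nabla_\bv P_{0,\tau}\varphi(\bh)=\E\big\langle\nabla\varphi(\bH^0_\tau),\partial_\ep\bH^\ep_\tau|_{\ep=0}\big\rangle-\E\big[\varphi(\bH^0_\tau)\mathcal N\big].
\end{equation}
Fix $\tau_0\le1/2$ with $C_5\tau_0\le1/8$. Put $\tau_k=2^{-k}\tau_0$ and $t_k=1-2\tau_k$, so that $t_{k+1}=t_k+\tau_k$. Let $g_k=\sup_{|\bv|_{\tau_k}\le1}|\nabla_\bv P_{t_k,1}\varphi|$. Apply \eqref{control} and \eqref{ibp} on $[t_k,t_{k+1}]$ to the function $P_{t_{k+1},1}\varphi$. Since $|\cdot|_{\tau_{k+1}}\le2|\cdot|_{\tau_k}$, we get
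\[
g_k\le\tfrac14P_{t_k,t_{k+1}}g_{k+1}+C\tau_k^{-1/\alpha}(P_{t_k,1}\varphi^2)^{1/2}.
\]
The $g_k$ are uniformly bounded, and $\sum_k4^{-k}\tau_k^{-1/\alpha}<\infty$. Iteration and Jensen's inequality give $g_0\le C(P_{t_0,1}\varphi^2)^{1/2}$. Finally, $|\nabla P_{0,1}\varphi|\le CP_{0,t_0}g_0$, which proves (i).

(ii) Take $\tau=\tau_0$, $\ep=1$ and $\bv=\bh'-\bh$. With probability at least $1/2$, we have $\varsigma^2\le CR^2$. A maximal coupling given the subordinators therefore produces a copy of $\mathbf L$ which equals $\mathbf L+\ell$ on $[0,\tau_0]$ with probability at least some $\delta_R>0$. On this event, \eqref{control} shows that the $|\cdot|_{\tau_0}$-distance of the two solutions is at least halved. Repeat this $k=k(R)$ times, until (i) bounds the total variation distance one time unit later by $1/2$. Then (ii) holds with $T=k\tau_0+1$ and $\delta=\delta_R^k/2$.
\end{proof}

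\subsection{Harris' theorem with explicit constants}

The following is the argument of Hairer and Mattingly \cite{HM2}. We include it because the dependence on $\delta$ is needed.

\begin{lemma}\label{harris}
Let $P$ be a Markov kernel on a Euclidean space, and let $V\ge0$, $B\ge1$ and $\delta\in(0,1]$. Suppose that $PV\le V/2+B$, and that $\|P(h,\cdot)-P(h',\cdot)\|_{\TV}\le1-\delta$ whenever $V(h)+V(h')\le8B$. Then $P$ contracts, by the factor $1-\delta/6$, the Wasserstein distance associated with
\[
\mathsf d(h,h')=\I_{\{h\ne h'\}}\Big(1+\frac\delta{4B}\big(V(h)+V(h')\big)\Big).
\]
\end{lemma}

This distance is a weighted total variation distance, and it is complete on the probability measures which integrate $V$.

\begin{proof}
Let $h\ne h'$ and $w=\frac\delta{4B}(V(h)+V(h'))$. Use a maximal coupling of $P(h,\cdot)$ and $P(h',\cdot)$. If $w\le2\delta$, the expected distance is at most $1-\delta+w/2+\delta/2\le(1-\delta/2)(1+w)$. If $w>2\delta$, it is at most $1+w/2+\delta/2\le1+3w/4\le(1-\delta/6)(1+w)$.
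\end{proof}

\end{document}
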